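\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\last}{last}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{\Large Persistence of Low-Dimensional Data in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Cech{} filtration of $n$ points in $\R^d$ has $(1+\eps)$-approximations of
linear size, but obtaining their barcodes with the general persistence algorithm
costs matrix multiplication time $O(n^\omega)$. For fixed $d$ and $\eps$, we
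compute a $(1+\eps)$-approximate barcode in all degrees in time
$\Ot(n^{\omega(1-1/d)})$, which is $O(n^{1.59})$ in $\R^3$. A second algorithm
takes time $O(n^{2-\delta_d})$, with $\delta_d>0$ for every $d$. Both bounds are
independent of the spread. Conversely, for $d\ge3$, a constant-factor
approximation with an exponent below $2-2/d$ would compute the rank of all sparse
matrices in subquadratic time. We also compute the \emph{exact} barcode of any
filtration of a complex with $m$ cells and pathwidth $k$ in time
$\Ot(mk^{\omega-1})$. This gives $O(m^{1.92})$ for three-dimensional images, and
lowers the bound for exact \Cech{} persistence in $\R^3$ from $O(n^{2\omega})$ to
$\Ot(n^{\omega+1})$.
\end{abstract}

\section{Introduction}

\paragraph{Context and Motivation.}
Let $P$ be a set of $n$ points in $\R^d$, and let $\B_\alpha$ be the union of the
balls of radius $\alpha$ around them. As $\alpha$ grows, holes open and close.
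The \emph{barcode} of the \Cech{} filtration lists their lifetimes. It is
computed in two steps: one builds a filtered complex, and one reduces its
boundary matrix.

The first step is well understood when $d$ is constant and a multiplicative error
of $1+\eps$ is allowed. Sheehy~\cite{sheehy} found approximations of size $O(n)$
that can be built in time $O(n\log n)$. Choudhary, Kerber and
Raghvendra~\cite{ckr} reduced the size to $n(1/\eps)^{O(d)}$ by digitizing the
balls. For general metric spaces, linear size is impossible~\cite{mccabe}.

A small complex is only a means to obtain the barcode quickly, however. Reducing
a complex with $m$ cells takes $O(m^\omega)$ time~\cite{mms}, where
$\omega<2.372$ is the exponent of matrix multiplication~\cite{vxxz}. This remains
the standard worst-case bound (see the survey~\cite{bbs}). The second step thus
dominates the analysis, and it makes no use of the geometry.

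\paragraph{Problem statement and prior work.}
We ask how fast the barcode itself can be computed, approximately or exactly,
when the data is low-dimensional.

The closest work is by Kerber, Sheehy and Skraba~\cite{kss}. They proposed to
combine persistence with \emph{nested dissection}~\cite{lrt,ay}, which speeds up
Gaussian elimination on graphs with small separators. They also identified the
obstacle: nested dissection needs its own elimination order, while persistence is
tied to the order of the filtration. Their solution builds on the rank-based
algorithm of Chen and Kerber~\cite{ck} and is output-sensitive. The cost of a
rank computation is multiplied by the number of sufficiently long bars, and there
can be linearly many of those. The same obstacle arises for bounded treewidth,
where fast algorithms are known for the rank~\cite{fomin}.

On the side of hardness, Edelsbrunner and Parsa~\cite{ep} reduced sparse matrix
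rank to computing Betti numbers in $\R^4$ and persistence of functions on
complexes in $\R^3$. Kolbe and Mayr~\cite{km} gave algorithms for additive
approximations of barcodes under geometric assumptions, and a reduction from
matrix rank in the absence of those assumptions.

\paragraph{Our contribution.}
We prove three results, over any fixed prime field.

\begin{itemize}
\item \emph{Approximate barcodes (Theorem~\ref{thm:approx}).} For constant $d\ge2$
and $\eps>0$, a $(1+\eps)$-approximation of the whole \Cech{} or Vietoris--Rips
barcode can be computed by randomized algorithms in time
\[
\Ot\bigl(n^{\omega(1-1/d)}\bigr)\qquad\text{and in time}\qquad
O\bigl(n^{2-\delta_d}\bigr),\quad\delta_d>0 .
\]
The first exponent is below $1.19$, $1.59$, $1.78$, $1.90$, $1.98$ for
$d=2,\dots,6$. The second bound shows that the problem is truly subquadratic in
every dimension. Here $d$ may be the intrinsic dimension of the data. Neither
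bound depends on the spread or on the number of bars.

\item \emph{Exact barcodes (Theorems~\ref{thm:width} and~\ref{thm:exact}).}
Every filtration of a complex with $m$ cells and a given layout of width $k$ can
be processed deterministically in time $O(mk^{\omega-1}\log^2m)$. The filtration
order need not be related to the layout, so this overcomes the obstacle above
without any dependence on the output. The time is near-linear for bounded
treewidth, below $m^\omega$ by a polynomial factor for images of every dimension,
and subquadratic for three-dimensional images. For $n$ points in $\R^3$, the
exact \Cech{} barcode costs $O(n^{3.38})$ instead of $O(n^{4.75})$.

\item \emph{Lower bounds (Theorem~\ref{thm:lower}).} For $d\ge3$ and any constant
$c$, the rank of a matrix with $m$ nonzero entries can be read from a
$c$-approximate barcode of $O(m^{d/(d-1)})$ points in $\R^d$. The best bound we
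know for sparse rank is Wiedemann's $\Ot(m^2)$ from 1986~\cite{wiedemann};
see~\cite{bv} for a corresponding hardness conjecture over the reals. Unless that
exponent can be improved, ours cannot be lowered below $2-2/d$. For intrinsically
two-dimensional data in $\R^3$, any improvement of our exponent $\omega/2$ would
compute the rank of dense matrices faster than $N^\omega$.
\end{itemize}

Suppose that sparse rank needs quadratic time. Then the optimal exponent for
approximate persistence in $\R^d$, $d\ge3$, lies in $[2-2/d,2)$, and it is
exactly $2-2/d$ if matrix multiplication has exponent two. In particular, linear
size does not lead to near-linear time, even in $\R^3$.

For point sets of polynomial spread, the bound $\Ot(n^{\omega(1-1/d)})$ follows
the strategy of~\cite{kss}, applied to the sparse filtration of~\cite{cjs}. To our
knowledge, the removal of the spread, the subquadratic bound in all dimensions,
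the exact algorithm, and the dimension-dependent lower bound are new.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:simple} treats
polynomial spread, and Section~\ref{sec:spread} removes that assumption.
Section~\ref{sec:exact} contains the exact algorithm and Section~\ref{sec:lower}
the lower bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Homology has coefficients in a fixed finite prime field $\F$. We work on a real
RAM with floor and logarithm, in which a distance is evaluated in constant time.
The notation $\Ot$ hides powers of the logarithm of the input size. We refer
to~\cite{eh} for background on persistence.

\paragraph{Filtrations and approximations.}
Let $P$ be a set of $n$ points in a finite-dimensional normed space, and let
$\B_\alpha$ be the union of the closed $\alpha$-balls around them. We use the
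functorial nerve theorem~\cite{bkrr}: a finite family of compact convex sets has
the same homology as its nerve, compatibly with enlarging the sets.

In the Euclidean norm, $(H(\B_\alpha))_\alpha$ is the \Cech{} module. Any finite
metric space embeds isometrically in $\ell_\infty^n$, where pairwise intersecting
balls have a common point. In that norm, $(H(\B_\alpha))_\alpha$ is the
Vietoris--Rips module. Our upper bounds treat both cases at once.

A module $V$, or its barcode, is a \emph{$c$-approximation} of a module $W$ if the
two are multiplicatively $c$-interleaved. For $ca\le b/c$, this implies
\begin{equation}\label{eq:inter}
\rank(W_{a/c}\to W_{cb})\le\rank(V_a\to V_b)\le\rank(W_{ca}\to W_{b/c}).
\end{equation}

\paragraph{Barcodes from ranks.}
Let $K\subseteq K'$ be complexes with boundary matrices $\partial,\partial'$, and
let $K$ have $m_k$ cells of dimension $k$. Let $\partial''_{k+1}$ be
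$\partial'_{k+1}$ without the rows that belong to $K$. The boundaries of $K'$
supported in $K$ form a space of dimension
$\rank\partial'_{k+1}-\rank\partial''_{k+1}$. Therefore
\begin{equation}\label{eq:rank}
\rank\bigl(H_k(K)\to H_k(K')\bigr)
=m_k-\rank\partial_k-\rank\partial'_{k+1}+\rank\partial''_{k+1}.
\end{equation}

\paragraph{Dimension and nets.}
We say that $P$ has \emph{dimension at most $d$}, with constant $\kappa$, if for
all $0<\ell\le R$ every ball of radius $R$ contains at most $\kappa(R/\ell)^d$
points of any $\ell$-separated subset of $P$. Subsets of $\R^d$ have this
property. We regard $d\ge2$, $\kappa$ and $\eps$ as constants.

Har-Peled and Mendel~\cite{hm} compute an approximate greedy permutation of such
a set in expected time $O(n\log n)$. Its insertion radii
$\lambda_p\in(0,\infty]$ have the following property. For each $t>0$, the set
\[
P_t:=\{p\in P\mid\lambda_p\ge t\}
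\]
is $t$-separated, and every point of $P$ is within distance $2t$ of $P_t$. In the
same time they compute a \emph{well-separated pair decomposition} (WSPD) for any
constant $\theta>0$. This is a list of $O(n)$ pairs $(A,B)$ of clusters of a tree
on $P$, with $\diam A,\diam B\le\theta\,\mathrm{dist}(A,B)$, such that any two
points lie on opposite sides of some pair.

\paragraph{Linear algebra.}
Let $\omega\in(2,3]$ be any constant such that $N\times N$ matrices can be
multiplied in $O(N^\omega)$ operations. Echelon forms, sums, intersections and
projections of subspaces of $\F^N$ then cost $O(N^\omega)$ as well. We also need
two further results.
\begin{itemize}
\item[(R)] (Lotti and Romani~\cite{lr}.) For every $\eta>0$ there is a $K\ge1$
such that, whenever $b\ge a^K$, the products of shapes $(a\times a)(a\times b)$
and $(a\times b)(b\times a)$ take $O(a^{1+\eta}b)$ operations.
\item[(T)] (Kaltofen~\cite{kaltofen}.) The rank of a Toeplitz-like matrix of order
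$N$, given by a displacement generator of length $s$, can be computed in
$\Ot(s^2N)$ operations. The algorithm is randomized and errs with probability at
most $N^{O(1)}$ divided by the size of the field.
\end{itemize}

\section{A simple scheme for polynomial spread}\label{sec:simple}

We assume that $\eps\le1/4$. We first recall a sparse filtration. Then we show
that the ranks in~\eqref{eq:rank} can be computed quickly as long as its simplices
have comparable sizes.

\subsection{Approximation complex}

The construction is that of Cavanna, Jahanseir and Sheehy~\cite{cjs}, with
different constants. We include the proofs because we need an additional
property. Let $D_p(\alpha)$ be the ball around $p$ of radius
$\min(\alpha,\lambda_p/\eps)$, and put
\[
\widetilde\B_\alpha:=\bigcup_{p\in P}D_p(\alpha),\qquad \tau_p:=2\lambda_p/\eps .
\]

\begin{lemma}[Sandwich lemma]\label{lem:sandwich}
We have $\B_{(1-2\eps)\alpha}\subseteq\widetilde\B_\alpha\subseteq\B_\alpha$. If
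$\alpha>\tau_p$, then $D_p(\alpha)\subseteq D_q(\alpha)$ for some $q$ with
$\tau_q\ge\alpha$.
\end{lemma}
\begin{proof}
Given $p$, take $q\in P_{\eps\alpha}$ within distance $2\eps\alpha$. Then
$\tau_q\ge\alpha$, and $D_q(\alpha)$ has radius $\alpha$. Hence $D_q(\alpha)$
contains the ball of radius $(1-2\eps)\alpha$ around $p$. If $\alpha>\tau_p$, the
radius of $D_p(\alpha)$ is less than $\alpha/2\le(1-2\eps)\alpha$.
\end{proof}

The set $U_p^\alpha:=\{(x,t)\mid0\le t\le\min(\alpha,\tau_p),\ x\in D_p(t)\}$ is
convex, because the radius is concave in $t$. Let $K^\alpha$ be the nerve of these
sets, and let $K:=\bigcup_\alpha K^\alpha$. Write $K^\alpha_a$ for the subcomplex
of $K^\alpha$ induced on the points with $\tau_p\ge a$, so that
$K_0^\alpha=K^\alpha$.

\begin{lemma}\label{lem:nerve}
For $0\le a\le\alpha$ there are isomorphisms
$H(K_a^\alpha)\cong H(\widetilde\B_\alpha)$ that commute with all inclusions.
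\end{lemma}
\begin{proof}
Let $U$ be the union of the sets $U_p^\alpha$ with $\tau_p\ge a$. Suppose that
$(x,t)$ lies in one of them, and let $t\le t'\le\alpha$. If $t'\le\tau_p$, then
$(x,t')\in U_p^\alpha$. Otherwise Lemma~\ref{lem:sandwich} gives a point $q$ with
$\tau_q\ge t'>a$ and $(x,t')\in U_q^\alpha$. So $U$ retracts vertically onto its
top slice. By the same lemma, that slice is $\widetilde\B_\alpha\times\{\alpha\}$.
The projection $U\to\widetilde\B_\alpha$ is therefore a homotopy equivalence, and
it commutes with inclusions. Now apply the nerve theorem.
\end{proof}

We sample the filtration at the scales $\alpha_i:=(1+\eps)^i$, $i\in\Z$. By the
two lemmas, the result is a $\frac{1+\eps}{1-2\eps}$-approximation of
$(H(\B_\alpha))_\alpha$. Replacing $\eps$ by $\eps/8$ at the end gives the factor
$1+\eps$.

Let $\sigma\in K$ have positive dimension. Its \emph{anchor} is a vertex with the
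smallest $\lambda$-value, and we call that value $\lambda_\sigma$. Let
$b(\sigma)$ be the scale at which $\sigma$ appears. Its \emph{level} is the least
$i$ with $b(\sigma)\le\alpha_i$. The definitions give
\begin{equation}\label{eq:birth}
\lambda_\sigma\le\diam\sigma\le2b(\sigma)\le4\lambda_\sigma/\eps .
\end{equation}

\begin{lemma}\label{lem:size}
Each point anchors $O(1)$ simplices, and these have dimension $O(1)$. A ball of
radius $R$ contains a vertex of at most $O(1+(R/\ell)^d)$ simplices with
$\ell\le\lambda_\sigma<2\ell$. The complex $K$ and all levels can be computed in
expected time $O(n\log n)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:birth}, a simplex anchored at $p$ has its vertices in
$P_{\lambda_p}$, within distance $4\lambda_p/\eps$ of $p$. There are $O(1)$ such
points. The simplices in the second claim are anchored in $P_\ell$, within
distance $R+8\ell/\eps$ of the center, which gives the bound.

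For the construction we need all pairs with
$\|p-q\|\le(4/\eps)\min(\lambda_p,\lambda_q)$. Take a WSPD with $\theta=\eps/8$,
and let $(A,B)$ separate such a pair, with $p\in A$. Then $\diam A<\lambda_p$.
Any other $p'\in A$ satisfies
$\min(\lambda_p,\lambda_{p'})\le\|p-p'\|<\lambda_p$. So $p$ is the unique
maximizer of $\lambda$ in $A$, and likewise $q$ in $B$. It suffices to list these
maximizers for all pairs of the WSPD.

This leaves $O(n)$ candidate simplices. By~\eqref{eq:birth}, each has $O(1)$
candidate levels. Testing a level amounts to deciding whether $O(1)$ balls
intersect, which is a constant-size condition on their radii and the distances of
their centers.
\end{proof}

\subsection{Separators}

Call a subcomplex of $K$ \emph{narrow} if the values $\lambda_\sigma$ of its
positive-dimensional simplices are within a factor $n^{O(1)}$ of each other. For
the rest of this section, $A$ is a submatrix with $N$ columns of a boundary matrix
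of a narrow subcomplex. A column \emph{meets} a row if their entry is nonzero. By
Lemma~\ref{lem:size}, each column meets $O(1)$ rows and each row is met by
$O(\log n)$ columns.

The next lemma is a random-sphere separator in the manner of Abam and
Har-Peled~\cite{ah}.

\begin{lemma}\label{lem:sep}
There are constants $C,N_0$ with the following property. Any set of $M\ge N_0$
columns can be split, in expected time $\Ot(M)$, into two parts of size at least
$M/C$ such that $\Ot(M^{1-1/d})$ rows are met by both parts.
\end{lemma}
\begin{proof}
Place each column at its anchor, and let $C:=2\kappa8^d$. For an anchor $x$, let
$\rho(x)$ be the least radius of a ball around $x$ that holds at least $M/C$
columns. Let $\rho^*$ be the minimum of $\rho(x)$. It is positive if $N_0$ is
large enough.

Choose the anchor $x$ of a random column, and put $\rho:=\rho(x)$. With
probability at least $1/C$, the point $x$ lies in a fixed ball that attains
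$\rho^*$, and then $\rho\le2\rho^*$. In that case the anchors within distance
$2\rho$ of $x$ are covered by $C/2$ balls of radius $\rho^*/2$ around anchors. So
they carry at most $M/2$ columns.

Now choose $R$ uniformly in $[\rho,2\rho]$, and split the columns according to
whether their anchor is within distance $R$ of $x$. If two columns from different
parts meet a common row, they share a vertex. One of them then \emph{straddles}
the sphere, that is, it has vertices on both sides. So it suffices to count
straddling columns.

A straddling column $\sigma$ has a vertex within distance $2\rho$ of $x$, and
$\sigma$ straddles with probability $O(\lambda_\sigma/\rho)$. Group the columns
into classes $\ell\le\lambda_\sigma<2\ell$, with $\ell$ a power of two, and apply
Lemma~\ref{lem:size}. Each of the $O(\log n)$ classes with $\ell\ge\rho$
contributes $O(1)$. A class with $\rho M^{-1/d}\le\ell<\rho$ contributes
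$O((\rho/\ell)^{d-1})$ in expectation, and these terms sum to $O(M^{1-1/d})$. The
remaining columns contribute $M\cdot O(M^{-1/d})$. By Markov's inequality, a trial
succeeds with constant probability, and we repeat until it does.
\end{proof}

Applying the lemma recursively gives a binary tree of depth $O(\log n)$. A node
$v$ is a set of $N_v$ columns, and it \emph{cuts} the $s_v=\Ot(N_v^{1-1/d})$ rows
met by both of its children. Let $\partial v$ be the set of rows met both by a
column in $v$ and by a column outside $v$. We record two facts.
\begin{itemize}
\item[(a)] Each row of $\partial v$ is cut by an ancestor of $v$.
\item[(b)] Each row belongs to $\partial v$ for only $O(\log^2n)$ nodes $v$.
\end{itemize}

\subsection{Rank by nested dissection}

Let $E_v$ be the span of the columns in $v$. Let
$W_v:=E_v\cap\F^{\partial v}$ consist of its vectors that are supported on
$\partial v$.

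\begin{lemma}\label{lem:nd}
The rank of $A$ can be computed in expected time $\Ot(N^{\omega(1-1/d)})$.
\end{lemma}
\begin{proof}
Let $v$ have children $v_1,v_2$. A row that is met by $v_1$ and is not in
$\partial v_1$ is met by no column outside $v_1$, and the same holds for $v_2$.
Hence
\[
\dim E_v=\dim E_{v_1}+\dim E_{v_2}-\dim(W_{v_1}\cap W_{v_2}),\qquad
W_v=(W_{v_1}+W_{v_2})\cap\F^{\partial v}.
\]
We compute $\dim E_v$ and $W_v$ from the leaves upwards, in total time
$\Ot(N+\sum_v|\partial v|^\omega)$.

For an ancestor $u$ of $v$, let $b_{uv}$ count the rows of $\partial v$ that $u$
cuts. By~(a), $|\partial v|\le\sum_ub_{uv}$, a sum with $O(\log n)$ terms. By~(b),
$\sum_vb_{uv}=\Ot(s_u)$. Therefore
\[
\sum_v|\partial v|^\omega=\Ot\Bigl(\sum_{u,v}b_{uv}^\omega\Bigr)
=\Ot\Bigl(\sum_us_u^\omega\Bigr)=\Ot\Bigl(\sum_uN_u^{\omega(1-1/d)}\Bigr).
\]
The last exponent is at least $1$, and the sizes $N_u$ at each depth sum to at
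most $N$. The bound follows.
\end{proof}

\subsection{Subquadratic time in every dimension}

For large $d$, Lemma~\ref{lem:nd} can be slower than Wiedemann's quadratic method.
We combine the two. Eliminating only the bottom of the tree gives a smaller matrix
made of dense blocks. Multiplying these blocks by one vector is too expensive, but
by~(R) the cost per vector is almost linear when many vectors are processed
together.

The following is a form of the block Wiedemann algorithm~\cite{coppersmith}. We
prove it in Appendix~\ref{app:block}. All operations take place in an extension
of $\F$ of degree $O(\log n)$.

\begin{lemma}\label{lem:block}
Let $A'$ be a square matrix of order $M\le n^{O(1)}$, and let $s\le M$. Suppose
that $T\ge Ms$ operations suffice to multiply an $M\times s$ matrix from the left
by $A'$, by its transpose, or by any $s\times M$ matrix. Then $\rank A'$ can be
computed in time $\Ot(TM/s+Ms^2)$, with error probability $n^{-C}$ for any
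prescribed constant $C$.
\end{lemma}

\begin{lemma}\label{lem:hybrid}
There is a $\delta>0$, depending only on $d$, such that $\rank A$ can be computed
in expected time $\Ot(N^{2-\delta})$, with error probability $n^{-C}$ for any
prescribed constant $C$.
\end{lemma}
\begin{proof}
Let $K_1$ be the constant in~(R) for $\eta=1/d$, and let $K_2$ be the one for
$\eta=1/(dK_1)$. Put $\gamma:=1/(4K_1K_2)$ and
$r:=\max(N_0,\lceil N^\gamma\rceil)$. Call the maximal nodes with $N_v\le r$
\emph{pieces}. They partition the columns. For every piece, compute $\dim E_v$ and
a basis of $W_v$ by Gaussian elimination. This takes $O(Nr^2)$ time in total.

Project $\sum_vE_v$ onto the rows that lie in no $\partial v$, where $v$ ranges
over the pieces. Each such row is met by at most one piece. So the image is the
direct sum of the images of the $E_v$, and the kernel is $\sum_vW_v$. Hence
\[
\rank A=\sum_v(\dim E_v-\dim W_v)+\rank A',
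\]
where the columns of $A'$ are the bases of the spaces $W_v$. The matrix $A'$
consists of one dense block for each piece, of order at most $|\partial v|=O(r)$.
By~(a) and~(b),
\[
\sum_v|\partial v|=\Ot\Bigl(\sum_{u:\,N_u>r}N_u^{1-1/d}\Bigr)=\Ot(Nr^{-1/d}).
\]

Choose $s=\Theta(r^{K_1})$ with $s\ge|\partial v|^{K_1}$ for all pieces. Then
$s^{K_2}=O(N^{1/4})$. Remove the zero rows of $A'$, and pad it with zeros to a
square matrix whose order $M$ is at least $\sum_v|\partial v|$, at least
$s^{K_2}$, and at most $\Ot(Nr^{-1/d})$.

Apply~(R) to each block. Multiplying an $M\times s$ matrix by $A'$ or its
transpose costs
\[
O\Bigl(Ms+\sum_v|\partial v|^{1+1/d}s\Bigr)=O(Msr^{1/d}).
\]
Multiplying it by an $s\times M$ matrix costs $O(Ms^{1+1/(dK_1)})=O(Msr^{1/d})$ as
well. Lemma~\ref{lem:block} now finds $\rank A'$ in time
\[
\Ot(M^2r^{1/d}+Ms^2)=\Ot(N^2r^{-1/d}+N^{3/2}).
\]
Since also $Nr^2=O(N^{3/2})$, we can take $\delta:=\gamma/d$.
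\end{proof}

If $P$ has polynomial spread, then $K$ is narrow and has $O(\log n)$ levels.
By~\eqref{eq:rank}, its barcode is then determined by $O(\log^2n)$ rank
computations.

\section{Removing the spread}\label{sec:spread}

\subsection{A short overview}

In general there can be $\Theta(n)$ levels, and we cannot afford a rank
computation on all of $K$ for each of them. Two facts help. A bar of positive
degree spans only $O(\log n)$ levels. Moreover, the homology in such a range of
levels is carried by a narrow subcomplex, and each simplex is needed in only a few
of these subcomplexes. They all compute ranks of one and the same module, so their
answers fit together exactly.

\subsection{Windows}

Let $w:=\lceil\log_{1+\eps}(4n)\rceil=O(\log n)$.

\begin{lemma}\label{lem:short}
For $k\ge1$, the map $H_k(K^{\alpha_i})\to H_k(K^{\alpha_{i+w}})$ is zero.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sandwich} and~\ref{lem:nerve}, it factors through
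$H_k(\B_{\alpha_i})\to H_k(\B_{2n\alpha_i})$. Each component of $\B_{\alpha_i}$
lies in the ball of radius $2n\alpha_i$ around one of its centers. That ball is a
convex subset of $\B_{2n\alpha_i}$.
\end{proof}

The \emph{window} $\mathcal W_i$ is the complex $K_{\alpha_{i-1}}^{\alpha_{i+w}}$
without its isolated vertices, filtered by the levels $i-1,\dots,i+w$.

\begin{lemma}\label{lem:window}
Every window is narrow, and the windows have total size $O(n\log n)$. The bars of
positive degree born at level $i$ are determined by the ranks of $O(\log n)$
submatrices of boundary matrices of $\mathcal W_i$.
\end{lemma}
\begin{proof}
A simplex $\sigma$ of positive dimension lies in $\mathcal W_i$ exactly if
$2\lambda_\sigma/\eps\ge\alpha_{i-1}$ and $b(\sigma)\le\alpha_{i+w}$.
By~\eqref{eq:birth}, this forces
$\eps\alpha_{i-1}/2\le\lambda_\sigma\le2\alpha_{i+w}$. So $\mathcal W_i$ is
narrow, and $\sigma$ lies in $O(\log n)$ windows.

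Let $r_k(i,j)$ be the rank of $H_k(K^{\alpha_i})\to H_k(K^{\alpha_j})$. The number
of bars born at level $i$ and still present at level $j$ is
$r_k(i,j)-r_k(i-1,j)$. For $k\ge1$, Lemma~\ref{lem:short} shows that only
$i\le j\le i+w$ matters. By Lemma~\ref{lem:nerve}, these ranks can be computed in
$\mathcal W_i$, since isolated vertices do not affect positive degrees. Now
use~\eqref{eq:rank} and the fact that $K$ has bounded dimension.
\end{proof}

\subsection{Computation time}

\begin{theorem}\label{thm:approx}
Fix $d\ge2$ and $\eps\in(0,1]$. Let $P$ be a set of $n$ points of dimension at
most $d$, for instance a subset of $\R^d$. A $(1+\eps)$-approximation of the
Vietoris--Rips barcode of $P$ in all degrees, and of its \Cech{} barcode if $P$ is
Euclidean, can be computed
\begin{enumerate}
\item without error, in expected time $\Ot(n^{\omega(1-1/d)})$;
\item with error probability at most $1/n$, in expected time $O(n^{2-\delta_d})$,
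where $\delta_d>0$ depends only on $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Build $K$ with Lemma~\ref{lem:size}, and compute the bars of degree zero by
union--find. Build the nonempty windows by inserting each simplex into the
$O(\log n)$ windows that contain it. Then compute the ranks required by
Lemma~\ref{lem:window}, using Lemma~\ref{lem:nd} or Lemma~\ref{lem:hybrid}. Both
running times have an exponent of at least $1$, and the matrices have total size
$\Ot(n)$. So the costs sum to $\Ot(n^{\omega(1-1/d)})$ and $\Ot(n^{2-\delta})$,
respectively. In the second case, apply a union bound to the errors and take any
$\delta_d<\delta$.
\end{proof}

\section{Exact barcodes}\label{sec:exact}

An exact barcode has as many levels as cells, so we cannot treat the levels one by
one. Instead we recurse on the filtration order and keep every subproblem
compressed along a separate, spatial order. The same pattern appears in Eppstein's
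offline algorithm for minimum spanning trees~\cite{eppstein}.

A \emph{layout of width $k$} of a cell complex assigns a closed interval to each
cell, subject to two conditions. The intervals of $\sigma$ and $\tau$ intersect
whenever $\sigma$ occurs in the boundary of $\tau$, and no point lies in more than
$k$ intervals. The least such $k$ is one more than the pathwidth of the incidence
graph.

\subsection{Splitting the pairing}

Let $A$ be a matrix with ordered sets $R$ of rows and $C$ of columns. Let
$\varrho(i,j)$ be the rank of the submatrix formed by the first $i$ rows and the
first $j$ columns. The \emph{pairing} of $A$ is
\[
\Pi(A):=\{(i,j)\mid
\varrho(i,j)-\varrho(i-1,j)-\varrho(i,j-1)+\varrho(i-1,j-1)=1\}.
\]
For a boundary matrix whose columns are in filtration order and whose rows are in
the reverse order, this is the persistence pairing~\cite{cem}. Unpaired cells give
the infinite bars. For a dense matrix of order $k$, the pairing can be computed in
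time $O(k^\omega)$~\cite{mms,dps}.

Split $R$ into an initial segment $R_1$ and the rest $R_2$. Let $C_2$ consist of
the columns of $A[R_1,C]$ that are linear combinations of earlier columns, and let
$C_1:=C\setminus C_2$. Every $x_2\in\F^{C_2}$ has a unique extension $x\in\F^C$
with $A[R_1,C]\,x=0$. Define the matrix $S$ by $Sx_2:=A[R_2,C]\,x$.

\begin{lemma}\label{lem:split}
$\Pi(A)=\Pi(A[R_1,C_1])\cup\Pi(S)$, where rows and columns keep their names.
\end{lemma}
\begin{proof}
The function $\varrho$ does not change when we add a multiple of a column to a
later column, or of a row to a later row. Use earlier columns of $C_1$ to clear
the block $(R_1,C_2)$. This turns the block $(R_2,C_2)$ into $S$. The block
$A[R_1,C_1]$ has full column rank, so its rows can then clear the block
$(R_2,C_1)$ without affecting $S$. Only the two stated blocks remain, and
$\varrho$ is the sum of their rank functions.
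\end{proof}

\subsection{Compressed subspaces}

The matrix $S$ is usually dense, so we store it implicitly, using the trellis
representation of linear codes~\cite{forney}. A \emph{trellis} for a subspace
$\Gamma\subseteq\F^E$ consists of a partition of $E$ into \emph{sections}
$E_1,\dots,E_t$ and of subspaces
$\Gamma_b\subseteq\F^k\oplus\F^{E_b}\oplus\F^k$. We require that $z\in\Gamma$
exactly if there are \emph{states} $s_0,\dots,s_t\in\F^k$ with $s_0=s_t=0$ and
\[
(s_{b-1},z|_{E_b},s_b)\in\Gamma_b\qquad\text{for all }b.
\]
We also require $|E_b|\le2k$ and $t\le|E|/k+1$.

To \emph{shorten} $\Gamma$ at a set of coordinates, keep the vectors that vanish
there and drop those coordinates. To \emph{puncture} it, just drop them. A
\emph{minor} of $\Gamma$ is obtained by these two operations.

\begin{lemma}\label{lem:minor}
Given a trellis for $\Gamma\subseteq\F^E$, a trellis for any minor can be computed
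in time $O((|E|+k)k^{\omega-1})$. If the minor has at most $2k$ coordinates, we
obtain a basis of it in the same time.
\end{lemma}
\begin{proof}
Shorten and puncture each $\Gamma_b$ separately. Then, as long as two consecutive
sections have at most $2k$ coordinates together, merge them by identifying their
common state and projecting it away. There are $O(t)$ steps, and each is an
intersection or a projection in dimension $O(k)$. In the end, any two consecutive
sections have more than $2k$ coordinates, which gives the required bound on their
number. If at most $2k$ coordinates remain, there is a single section.
\end{proof}

For an ordered set $E$, let $\last(\Gamma)$ be the set of coordinates that occur
as the last nonzero coordinate of a vector in $\Gamma$. The order is unrelated to
the sections.

\begin{lemma}\label{lem:last}
Given a trellis for $\Gamma\subseteq\F^E$ with $|E|\le m$, the set $\last(\Gamma)$
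can be computed in time $O((|E|+k)k^{\omega-1}\log m)$.
\end{lemma}
\begin{proof}
If $|E|\le2k$, compute an echelon form. Otherwise halve $E$ in its order. Let
$\Gamma'$ be $\Gamma$ shortened at the second half, and let $\Gamma''$ be $\Gamma$
punctured at the first half. Then
$\last(\Gamma)=\last(\Gamma')\cup\last(\Gamma'')$. Recurse, using
Lemma~\ref{lem:minor}.
\end{proof}

We represent a matrix $A$ by its graph
$\Gamma(A):=\{(x,Ax)\}\subseteq\F^C\oplus\F^R$.

\begin{lemma}\label{lem:trellis}
Let $A$ be a boundary matrix of a complex with $m$ cells and a given layout of
width $k\le m$. A trellis for $\Gamma(A)$ can be computed in time
$O(mk^{\omega-1}+m\log m)$.
\end{lemma}
\begin{proof}
Sort the rows and columns together by the left endpoints of their intervals, and
cut this list into sections of $k$ elements. The \emph{frontier} of a prefix of
the list consists of its elements that share a nonzero entry with an element
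outside the prefix. Their intervals all contain the left endpoint of the next
element, so the frontier has size at most $k$.

For a vector $(x,y)$, the state after a prefix stores $x_j$ for each frontier
column $j$. For each frontier row $i$, it stores the residual
$y_i-\sum_jA_{ij}x_j$, where $j$ ranges over the columns of the prefix. Unused
coordinates of the state are zero.

Consider a row in the old frontier or in the next section. Its new residual is a
linear function of the old state and of the coordinates in that section. The
subspace $\Gamma_b$ requires this residual to agree with the new state if the row
is in the new frontier, and to vanish otherwise. It also copies the values of the
new frontier columns. These are $O(k)$ equations in $O(k)$ unknowns. Over all
sections, they say exactly that $y=Ax$.
\end{proof}

\subsection{Computation time}

\begin{theorem}\label{thm:width}
Given a complex with $m$ cells and a layout of width $k\le m$, the barcode of any
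filtration of the complex can be computed deterministically in time
$O(mk^{\omega-1}\log^2m)$.
\end{theorem}
\begin{proof}
We compute $\Pi(A)$ from a trellis for $\Gamma(A)$. In the notation of
Lemma~\ref{lem:split}, the three objects that we need are minors of $\Gamma(A)$:
\begin{center}
\begin{tabular}{lcc}
 & shorten at & puncture at\\\hline
$\ker A[R_1,C]$ & $R_1$ & $R_2$\\
$\Gamma(A[R_1,C_1])$ & $C_2$ & $R_2$\\
$\Gamma(S)$ & $R_1$ & $C_1$
\end{tabular}
\end{center}
Moreover, $C_2=\last(\ker A[R_1,C])$.

If $|R|>k$, let $R_1$ be the first half of the rows. Find $C_2$ with
Lemma~\ref{lem:last}, and recurse on $A[R_1,C_1]$ and $S$. If $|R|\le k$, take
$R_1:=R$. Then $|C_1|\le k$, so Lemma~\ref{lem:minor} yields $A[R,C_1]$
explicitly, and we compute its pairing in time $O(k^\omega)$.
Lemma~\ref{lem:split} shows that the result is correct.

A call costs $O((|R|+|C|+k)k^{\omega-1}\log m)$. Every row and every column is
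passed to exactly one of the two subproblems. The recursion has depth $O(\log m)$
and makes $O(m/k)$ calls, which gives the bound. To treat all degrees at once,
apply this to the full boundary matrix, giving the row and the column of each cell
the interval of that cell. This layout has width at most $2k$.
\end{proof}

A tree decomposition of width $k$ yields a layout of width $O(k\log m)$. So the
bound $\Ot(mk^{\omega-1})$ also holds for treewidth. For geometric complexes, a
sweeping hyperplane provides the layout.

\begin{theorem}\label{thm:exact}
Let $d$ be a constant.
\begin{enumerate}
\item The barcode of any filtration of the cubical grid $[0,L]^d$, which has
$m=\Theta(L^d)$ cells, can be computed in time $\Ot(m^{\omega-(\omega-1)/d})$.
\item For odd $d\ge3$, the exact \Cech{} barcode of $n$ points in general position
in $\R^d$ can be computed in time $\Ot(n^{1+\omega(d-1)/2})$. For $d=3$, this is
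$\Ot(n^{\omega+1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the grid, project every cell to the first axis. This layout has width
$O(L^{d-1})$.

The \Cech{} barcode equals that of the alpha filtration of the Delaunay
complex~\cite{eh}. For odd $d\ge3$, this complex has $m=O(n^{(d+1)/2})$ simplices
and can be built within the same bound~\cite{chazelle}. Assign to each simplex the
projection of its dual Voronoi face to a generic line, clipped to a large
interval. Incident simplices have nested Voronoi faces, so this is a layout.

A hyperplane orthogonal to the line that avoids the Voronoi vertices cuts the
Voronoi diagram transversally. The section is a power diagram of $n$ sites in
$\R^{d-1}$, which has $O(n^{(d-1)/2})$ faces by the upper bound theorem. A
hyperplane through a vertex meets only $O(1)$ more faces than a nearby one. So the
width is $O(n^{(d-1)/2})$, and Theorem~\ref{thm:width} applies.
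\end{proof}

\section{Lower bounds}\label{sec:lower}

As in~\cite{ep}, we encode a matrix by the way in which curves wind through a
space. Two new requirements arise. The construction must fit into a small volume,
and its rank must be visible in a coarse approximation of the barcode of a point
set. A \emph{cubical set} is a finite union of faces of the unit lattice cubes in
$\R^d$.

\subsection{From cubical sets to points}

\begin{lemma}\label{lem:points}
Fix $d$ and $c\ge1$. Let $X\subseteq Y$ be cubical sets with $N$ cells. In time
$\Ot(N)$ we can construct a set $P$ of $O(N)$ points such that
$\varrho:=\rank(H_1(X)\to H_1(Y))$ can be read from any $c$-approximation of its
\Cech{} barcode.
\end{lemma}
\begin{proof}
For a cubical set $Z$ and $r<1/2$, let $Z^r$ be its closed
$\ell_\infty$-neighborhood of radius $r$. Consider the piecewise linear map
$\R\to\R$ that collapses $[z-r,z+r]$ to $z$ for each integer $z$, and apply it in
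every coordinate. The resulting map sends $Z^r$ to $Z$, and its straight-line
homotopy to the identity preserves both sets. So $Z\subseteq Z^r$ is a homotopy
equivalence.

Choose constants $\eta,\eta'$ such that $1/\eta$ and $\eta/\eta'$ are integers,
$c^2\eta\sqrt d\le1/3$, and $c^2\eta'\sqrt d\le\eta/3$. Put
\[
Q:=X\cap\eta'\Z^d,\qquad P:=Q\cup(Y\cap\eta\Z^d).
\]
Let $r\in[\eta'\sqrt d,\eta/3]$ and $s\in[\eta\sqrt d,1/3]$. The $r$-balls around
the points of $P\setminus Q$ are isolated, so $H_1(\B_r(P))=H_1(\B_r(Q))$.
Furthermore,
\[
X\subseteq\B_r(Q)\subseteq X^r\subseteq\B_s(P)\subseteq Y^s,\qquad
Y\subseteq\B_s(P).
\]
The map $H_1(X)\to H_1(Y^s)$ has rank $\varrho$, so
$H_1(\B_r(P))\to H_1(\B_s(P))$ has rank at least $\varrho$. Its image lies in the
image of $H_1(X^r)\cong H_1(X)$, and the map from $H_1(X)$ factors through
$H_1(Y)$. So its rank is exactly $\varrho$.

Both ranges of scales have ratio at least $c^2$. By~\eqref{eq:inter}, any
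$c$-approximation has rank $\varrho$ between the scales $c\eta'\sqrt d$ and
$c\eta\sqrt d$.
\end{proof}

\subsection{From matrices to cubical sets}

Let $G:=\{3,6,\dots,3L\}^{d-1}$, viewed as a grid graph with straight edges. Fix a
Hamiltonian path in $G$.

\begin{lemma}\label{lem:route}
Let $d\ge3$. Any disjoint pairs of points of $G\times\{0\}$ can be joined by
disjoint lattice paths in $[0,3L+3]^{d-1}\times[0,O(L)]$. The paths can be found
in time $\Ot(L^d)$.
\end{lemma}
\begin{proof}
Choose a permutation of $G$ that moves each pair to consecutive positions on the
Hamiltonian path. By Alon, Chung and Graham~\cite{acg}, it is a product of $O(L)$
rounds, each of which exchanges the endpoints of some disjoint edges of $G$. Their
construction uses bipartite edge colorings and odd--even transposition sort, and
it takes time $\Ot(L^d)$.

Let a strand rise from each point of $G$, using four units of height per round. To
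exchange $u$ and $v=u+3e_a$, choose another horizontal unit vector $e_b$. The
strand at $u$ rises by $1$, steps to $u+e_b$, travels to $v+e_b$, rises by $2$,
steps to $v$, and rises by $1$. The strand at $v$ rises by $2$, travels to $u$,
and rises by $2$. All strands remain disjoint. At the top, join each pair by its
grid edge, and discard the unused strands.
\end{proof}

\begin{lemma}\label{lem:encode}
Let $A$ be a matrix over $\F$. There are cubical sets $X\subseteq Y$ with
$\rank(H_1(X)\to H_1(Y))=\rank A$ in each of the following forms.
\begin{enumerate}
\item If $A$ has $m$ nonzero entries and $d\ge3$, they lie in $\R^d$ and have
$O(m^{d/(d-1)})$ cells.
\item If $A$ has order $N$, they lie in a slab of constant thickness in $\R^3$ and
have $O(N^2)$ cells.
\end{enumerate}
They can be constructed in time near-linear in these bounds.
\end{lemma}
\begin{proof}
Regard the entries as integers in $\{0,\dots,|\F|-1\}$. We use disjoint connected
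cubical sets $R_0,R_1,\ldots$ in a box $\Omega\subset\R^{d-1}$, where $R_i$ stands
for row $i\ge1$. Put
\[
Y:=\bigl(\Omega\times[-h,0]\bigr)\ \cup\ \bigcup_{i\ge0}\bigl(R_i\times[0,1]\bigr)
\ \cup\ \bigl(\Omega\times[1,h+1]\bigr).
\]
The two boxes are contractible, so the Mayer--Vietoris sequence gives
$H_1(Y)\cong\widetilde H_0(\bigcup_iR_i)$. Thus the class of a loop is determined
by its net numbers of upward passages through $R_1,R_2,\ldots$

The set $X$ will be a disjoint union of simple closed lattice curves, one for each
column. Curve $j$ passes $A_{ij}$ times upward through each $R_i$, and it returns
downward through $R_0$ after every such passage. The map $H_1(X)\to H_1(Y)$ then
has the matrix $A$. It remains to arrange the sets and the curves.

For the first form, delete the zero rows and columns. Let
$\mu:=\sum_{i,j}A_{ij}=O(m)$, and take the least $L$ with $L^{d-1}\ge2\mu$. Let
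$\Omega:=[0,3L+3]^{d-1}$. Cut disjoint subpaths $R_i$ out of the Hamiltonian path,
with $\sum_jA_{ij}$ points of $G$ for $i\ge1$ and with $\mu$ points for $i=0$.
Give every passage its own point of $G$. The order of the passages along the
curves prescribes one matching of these points in the upper box and one in the
lower box. Lemma~\ref{lem:route} realizes both with $h=O(L)$.

For the second form, take $h=1$ and let $\Omega$ be a rectangle with sides $O(N)$.
For $i\ge1$, let $R_i$ be a comb with the teeth $\{2(|\F|i+a)\}\times[1,N+1]$,
$0\le a<|\F|$, joined along $x_2=N+1$. Let $R_0$ have a tooth
$\{x_1\}\times[0,N]$ for every odd $x_1$ in the range, joined along $x_2=0$.
Curve $j$ lies in the plane $x_2=j$ and runs in the $x_1$-direction at height $0$.
At each of the first $A_{ij}$ teeth of $R_i$, it rises to height $1$, advances by
one step, and descends through $R_0$. It closes up at height $-1$.
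\end{proof}

\begin{theorem}\label{thm:lower}
Fix $c\ge1$ and $\gamma\ge1$. Consider algorithms that compute a $c$-approximation
of the degree-one \Cech{} or Vietoris--Rips barcode of $n$ points in time
$O(n^\gamma)$.
\begin{enumerate}
\item If there is one for points in $\R^d$, where $d\ge3$, then the rank of any
matrix over $\F$ with $m$ nonzero entries can be computed in time
$\Ot(m^{\gamma d/(d-1)})$. This is subquadratic if $\gamma<2-2/d$.
\item If there is one for the subsets of $\R^3$ of dimension at most $2$, for
every constant $\kappa$, then the rank of any matrix of order $N$ over $\F$ can be
computed in time $\Ot(N^{2\gamma})$. This beats $N^\omega$ if $\gamma<\omega/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:encode} and~\ref{lem:points}. In the second case, the
point set has constant separation and lies in a slab of constant thickness, so it
has dimension at most $2$. The Vietoris--Rips module is a $2$-approximation of the
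\Cech{} module, so for it we apply Lemma~\ref{lem:points} with $2c$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Approximate persistence of low-dimensional point sets can be computed in truly
subquadratic time, and near-linear time would imply faster algorithms for matrix
rank. Exact persistence of a complex of small width costs about as much as
eliminating a band matrix of that width.

Several gaps remain. The lower bounds are reductions and are not unconditional.
For $d\ge3$ they match our upper bounds only if matrix multiplication has exponent
two. The saving $\delta_d$ in Lemma~\ref{lem:hybrid} is extremely small, and we do
not know whether $\delta_d=\Omega(1/d)$ is achievable with the current bounds on
$\omega$. We have also made no attempt to optimize the dependence on $\eps$, and
our results are asymptotic rather than practical.

For exact barcodes of three-dimensional images, our exponent $(2\omega+1)/3$
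exceeds the exponent $2\omega/3$ of a single rank computation. It would be
interesting to know whether this difference is necessary.

\appendix
\section{Missing proof for Section~\ref{sec:simple}}\label{app:block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\varrho:=\rank A'$. All random entries are drawn uniformly from an extension
field whose size is a sufficiently large power of $n$. By the Schwartz--Zippel
lemma, a nonzero polynomial of degree $n^{O(1)}$ in these entries vanishes with
negligible probability.

We first precondition, following Eberly and Kaltofen~\cite{ek}. Let $D_1,D_2$ be
random diagonal matrices, and put $Z:=A'^{\,T}D_2A'$ and $B:=D_1Z$. Since
$\rank B\le\varrho$, the characteristic polynomial of $B$ has the form
$x^{M-\varrho}g(x)$. We claim that, generically, $g$ has $\varrho$ distinct
nonzero roots.

For the analysis, number the columns so that the first $\varrho$ of them are
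independent. By the Cauchy--Binet formula, the leading principal minors of $Z$ of
orders $1,\dots,\varrho$ are nonzero polynomials in the entries of $D_2$. The
coefficient of $x^{\varrho-j}$ in $g$ is
\[
\pm\sum_{|I|=j}\det Z[I,I]\prod_{i\in I}(D_1)_{ii}.
\]
After the substitution $(D_1)_{ii}=z^i$, it vanishes at $z=0$ to order exactly
$1+\dots+j$. So the Newton polygon of $g$ has $\varrho$ distinct finite slopes,
and the roots are distinct and nonzero. Hence the product of $g(0)$ and the
discriminant of $g$ is a nonzero polynomial of degree $O(M^2)$, which proves the
claim. We may therefore assume that $B$ is diagonalizable with $\varrho$ distinct
nonzero eigenvalues.

Let $t:=\lceil M/s\rceil$. Choose random matrices $U$ and $V$ of shapes
$s\times M$ and $M\times s$, and consider the block Hankel matrix
\[
\mathcal H:=\bigl(UB^{i+j+1}V\bigr)_{0\le i,j<t}.
\]
It factors through $B$, so its rank is at most $\varrho$. To see that equality
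holds generically, pass to the algebraic closure. Take a row vector $u$ and a
column vector $v$ with nonzero components in all eigenspaces. Let $U$ have the
rows $uB^{at}$, and let $V$ have the columns $B^{at}v$, for $0\le a<s$. Up to
permutations, $\mathcal H$ is then the matrix $(uB^{i+j+1}v)_{0\le i,j<st}$. Its
Vandermonde factorization shows that it has rank $\varrho$. So some minor of
$\mathcal H$ of order $\varrho$ is a nonzero polynomial, of degree at most
$2\varrho$, in the entries of $U$ and $V$.

The $2t-1$ distinct blocks of $\mathcal H$ are computed with $O(tT)$ operations.
After permuting its rows and columns, $\mathcal H$ becomes an $s\times s$ array of
Toeplitz blocks. Its displacement is supported on $s$ rows and $s$ columns, which
gives a generator of length $2s$. By~(T), its rank is found in $\Ot(Ms^2)$ further
operations.
\end{proof}

\end{document}
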